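\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\inv}{\varprojlim}
\newcommand{\dir}{\varinjlim}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Cohomology of the pinwheel tiling space from its vertex stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barge, Diamond, Hunton and Sadun described substitution tiling spaces as
inverse limits of complexes of collared points. They combined this
description with a stratification and a spectral sequence to compute the
cohomology of the pinwheel tiling space. In this paper we give a shorter
calculation, done by hand from one table of vertex stars, one long exact
sequence and one $3\times3$ matrix. It confirms the published groups away
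from the primes 2 and 11, and corrects them at those primes: the torsion in
degree two is $\Z_2^2$ rather than $\Z_2^5$, and $\Z[1/5]$ is not a direct
summand.
\end{abstract}

\maketitle

\section{Introduction}

The pinwheel tiling of Conway and Radin \cite{Ra} is made from a right
triangle and its mirror image, placed in infinitely many orientations. Its
tiling space $\Om$ is three-dimensional and carries a circle action that is
not free. This has made it the standard test for methods of computing tiling
cohomology in the presence of rotations.

Those methods descend from the work of Anderson and Putnam \cite{AP}, who
wrote a substitution tiling space as an inverse limit of complexes of collared
tiles. Barge, Diamond, Hunton and Sadun \cite{BDHS}, building on \cite{BD},
collared points instead. They proved an inverse limit theorem for the
resulting complexes, and their principal application was the first computation
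of $\check H^*(\Om)$. That computation deforms the substitution to a cellular
map and passes through three strata and their eventual ranges to reach
$\Om^0=\Om/S^1$. It then returns to $\Om$ by a spectral sequence, for which a
differential and an extension must be determined separately.

Frettl\"oh, Whitehead and Whittaker \cite{FWW} recomputed
$\check H^*(\Om^0)$ by machine from 83 collared tiles, and quoted \cite{BDHS}
for the passage to $\Om$. Walton \cite{W1,W2} later developed a homology
theory, with a second spectral sequence, that is computed from the stars of
cells. He applied it to the Penrose tilings, and found that the torsion
predicted for them in \cite{BDHS} is absent.

Here we compute the homology of a single three-dimensional approximant
directly. It consists of the product of a graph and a circle, with 21 solid
tori attached. We never deform the substitution or work out its action on
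1-chains. In degree one it preserves the angle through which a loop turns, and
in the higher degrees it acts by counting. The result is
\begin{align*}
\check H^1(\Om)&\cong\Z^2,\\
\check H^2(\Om)&\cong A\oplus\Z[1/3]\oplus\Z^6\oplus\Z_2^2,\\
\check H^3(\Om)&\cong A\oplus\Z[1/3]\oplus\Z^5\oplus\Z_2,
\end{align*}
where
\begin{equation}\label{A}
A=\{(x,y)\in\Z[1/5]\oplus\Z[1/3]: x\equiv y \bmod 11\}.
\end{equation}

The formulas in \cite{BDHS,FWW} have $\Z[1/5]\oplus\Z[1/3]$ in place of $A$,
and $\Z_2^5$ in place of $\Z_2^2$. Neither pair of groups is isomorphic. So we
do not prove the printed formulas for $\check H^2$ and $\check H^3$, which are
false as they stand. We prove the corrected integral statement, which agrees
with them after inverting 2 and 11.

Several ingredients come from earlier work. Our complex is a variant of the
one in \cite{BD,BDHS}, with tile cells shrunk to points and edge flaps to
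arcs. The angular form, and eight of our vertex stars, appear in \cite{BDHS}.
The use of two lattices of chains, differing at centers of symmetry, is
Walton's, and Theorem~\ref{hom} is a finite-level counterpart of his spectral
sequence \cite{W2}. Top-dimensional cycles are treated as weights in
\cite{BBG}, and kites and dominoes were introduced in \cite{BFG}.

Section 2 sets out notation. Section 3 proves the inverse limit theorem of
\cite{BDHS}, in its full generality, by a standard compactness argument, and
uses the same argument to construct our approximant. Section 4 describes the
homology of the approximant. Section 5 contains the pinwheel calculation and
compares it with the earlier ones.

\section{Notation and Terminology}

A {\em tile} is an image of one of finitely many prototiles under a rigid
motion, by which we mean an orientation-preserving isometry. For a tiling $T$,
let $[r]_T$ be the patch of tiles meeting the open ball $B_r$ about the
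origin. Two tilings are close if, after small motions of the tiles, they agree
on a large ball. A {\em tiling space} $\Om$ is a closed, translation-invariant
set of tilings. It is compact and metrizable.

A {\em substitution} $\sigma$ applies an expanding linear map $L$ and then
cuts each expanded tile into tiles. As in \cite{BDHS}, we choose the norm and
$\lambda>1$ so that $B_{\lambda r}\subset L(B_r)$. Thus $[r]_T$ determines
$[\lambda r]_{\sigma T}$. The substitution is {\em recognizable} if
$\sigma:\Om\to\Om$ is a homeomorphism.

Coefficients are integers. We write $\Z_n=\Z/n\Z$ and
$G^*=\operatorname{Hom}(G,\Z)$. Beyond elementary homology theory we use two
classical facts. The \v Cech cohomology of an inverse limit of compact
Hausdorff spaces is the direct limit of their \v Cech cohomologies
\cite[Chapter X]{ES}. If the torsion subgroup of an abelian group is finite,
then it is a direct summand \cite[Theorem 27.5]{Fu}.

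\section{The dual complex}

\begin{lemma}\label{limit}
Let $p_n:\Om\to K_n$ be continuous surjections from a compact space onto
Hausdorff spaces. Suppose that $p_n(T)$ determines $p_{n-1}(T)$, and that the
$p_n$ together separate points. Then the induced maps $K_n\to K_{n-1}$ are
continuous, and $\Om$ is homeomorphic to $\inv K_n$.
\end{lemma}

\begin{proof}
Each $p_n$ is closed, hence a quotient map, which gives continuity. The map
$(p_n):\Om\to\inv K_n$ is continuous and injective. It is onto because, for
$(x_n)\in\inv K_n$, the sets $p_n^{-1}(x_n)$ are nested, compact and nonempty.
A continuous bijection from a compact space to a Hausdorff space is a
homeomorphism.
\end{proof}

Let $K_r$ be the quotient of $\Om$ by the relation $[r]_T=[r]_{T'}$. This is
the complex of collared points of \cite{BDHS}.

\begin{corollary}[{\cite[Theorems 1 and 2]{BDHS}}]
If $r_n$ increases to infinity, then $\Om\cong\inv K_{r_n}$ under the
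forgetful maps. If $\sigma$ is recognizable, $\lambda r_n\ge r_{n-1}>0$ and
$\lambda^nr_n\to\infty$, then $\Om\cong\inv(K_{r_n},\sigma)$.
\end{corollary}

\begin{proof}
If $T_i\to T$, then each tile of $[r]_T$ is a limit of tiles of $[r]_{T_i}$,
since the ball is open. So the relation is closed and $K_r$ is Hausdorff.
Apply Lemma~\ref{limit} to $p_n(T)=[r_n]_T$, or to
$p_n(T)=[r_n]_{\sigma^{-n}T}$. The latter determines both $p_{n-1}(T)$ and
$[\lambda^nr_n]_T$.
\end{proof}

Lemma~\ref{limit} leaves us free to choose a more convenient quotient. From
now on the tilings are planar, $\Om$ is invariant under all rigid motions, and
$\sigma$ is primitive and recognizable, with $L$ the dilation by $\lambda$.
The tiles are convex polygons without rotational symmetry. They may have
vertices with straight angles, they meet edge to edge, and vertices remain
vertices under substitution.

Call tiles, edges and vertices {\em cells}. The {\em star} of a cell $\kappa$
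is the patch of tiles containing it. The {\em type} of $\kappa$ is the class
of $\kappa$, together with its star, under rigid motion. Only types occurring
in $\Om$ are considered. Let $|\kappa|$ be the number of rigid motions
preserving $\kappa$ and its star. An edge with $|\kappa|=2$ is {\em symmetric}.

Join the centroid of each tile to the midpoint of each of its edges, except
that for a symmetric edge we join it to both points of trisection. This draws
a dual graph on the tiling. It has a {\em node} in each tile, and one or two
{\em arcs} across each edge. Its {\em faces} are a disk around each vertex and
a bigon around the midpoint of each symmetric edge. Each node, arc or face
inherits a star, a type and a symmetry order from its tile, edge or vertex.

Let $p(T)$ be the node, open arc or open face containing the origin, together
with its star, as they lie in the plane. The values of $p$ form a space $K$,
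assembled as follows. Let $\Gamma$ be the connected graph with one node for
each tile type and one arc for each edge type. Rotation acts freely on the
values of $p$ in nodes and arcs, with quotient $\Gamma$. A principal circle
bundle over a graph is trivial, so these values form a copy of
$\Gamma\times S^1$. Each face type $v$ adds the solid torus
$(v\times S^1)/\Z_{|v|}$, attached along its boundary. Thus $K$ is compact
Hausdorff, with the homotopy type of a finite complex. The map $p$ is onto. It
is continuous because it is continuous on each of the finitely many closed
sets where the origin lies in a closed face of a given type. Put $K^0=K/S^1$
and $\Om^0=\Om/S^1$.

\begin{theorem}\label{approx}
For every sufficiently large $N$, the map $\sigma^N$ induces a map
$s:K\to K$ commuting with rotations, and
$\Om\cong\inv(K,s)$, $\Om^0\cong\inv(K^0,s)$.
\end{theorem}

\begin{proof}
Each closed node, arc or face lies in the interior of its star, and there are
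finitely many types. So there are $r,r'>0$ such that $p(T)$ determines $[r]_T$
and $[r']_T$ determines $p(T)$. If $\lambda^Nr\ge r'$, then $p(T)$ determines
$p(\sigma^NT)$. Apply Lemma~\ref{limit} to $p_n=p\circ\sigma^{-nN}$. These
maps also separate rotation orbits, because the sets of rotations taking
$p_n(T)$ to $p_n(T')$ are compact and nested.
\end{proof}

\section{Rotation, weights, and homology}

Let $\partial v\in H_1(\Gamma)$ be the counterclockwise boundary of the face
$v$. It runs $|v|$ times around a loop, so $\partial$ is defined on both of
the lattices
\[
C=\bigoplus_v\Z\,v\ \subset\ C^0=\bigoplus_v\Z\,\frac{v}{|v|}.
\]
Let $Z\subset Z^0$ be its kernels on these lattices, and put
\[
J=H_1(\Gamma)/\partial C,\qquad J^0=H_1(\Gamma)/\partial C^0.
\]
The cellular chain complex of $K^0$ gives $H_1(K^0)=J^0$ and $H_2(K^0)=Z^0$.

Near any point of $K$, the direction of a tile in the recorded star is a
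continuous angle function, and two such functions differ by a constant. Their
common differential defines a homomorphism $\alpha:H_1(K)\to\R$, the angle
through which a loop turns. If $f$ is the class of a free circle orbit, then
$\alpha(f)=2\pi$. The tiles obtained by substituting a tile make fixed angles
with it, so $\alpha\circ s_*=\alpha$.

\begin{theorem}\label{hom}
The homology of $K$ is as follows.
\begin{enumerate}
\item $H_3(K)=Z^0$.
\item There is an exact sequence $0\to J^0\to H_2(K)\to Z\to0$ compatible
with $s_*$. Here $s_*$ acts on $J^0$ as on a quotient of $H_1(K)$, and on $Z$
as on a subgroup of $H_3(K)$.
\item $H_1(K)/\Z f=J$. The quotient map carries $\ker\alpha$ isomorphically
onto the kernel of the induced map $\bar\alpha:J\to\R/2\pi\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $G=\Gamma\times S^1$, so that $H_2(G)=H_1(\Gamma)$ and
$H_1(G)=H_1(\Gamma)\oplus\Z f$. Each solid torus contributes its meridian disk
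$v$ to $H_2(K,G)=C$. It also contributes its fundamental class, which we
identify with $v/|v|$, to $H_3(K,G)=C^0$. The exact sequence of the pair is
\begin{multline*}
0\to H_3(K)\to C^0\xrightarrow{\ \partial\ }H_1(\Gamma)\to H_2(K)\\
\to C\xrightarrow{(\partial,\,\mu)}H_1(\Gamma)\oplus\Z f\to H_1(K)\to0
\end{multline*}
for some $\mu$. Since $\alpha(f)=2\pi$, the class $f$ has infinite order in
$H_1(K)$. Hence $\partial z=0$ forces $\mu(z)=0$. This proves (1) and the
exactness in (2). It also proves (3), since $\alpha$ maps $\Z f$
isomorphically onto $2\pi\Z$.

Sweeping a cycle around by the circle action defines maps
$\Phi:H_k(K)\to H_{k+1}(K)$ that commute with $s_*$. The subgroup $J^0$ in (2)
is $\Phi H_1(K)$. The composite $H_2(K)\to Z\subset Z^0$ is also $\Phi$,
because a meridian disk sweeps out its solid torus $|v|$ times. This gives the
compatibility.
\end{proof}

The value of $\bar\alpha$ on a loop of $\Gamma$ is easy to read off. Lay out
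the corresponding chain of adjacent tiles in the plane. Up to an overall sign,
the value is the angle between the first tile and the last.

\subsection{Weights}

Let $z=\sum z(v)v\in Z^0$. As a 3-cycle it is $\sum z(v)[v\times S^1]$. Fix a
cell $\kappa$ with its star, and a generic point $x$ close to the relative
interior of $\kappa$. Count the rigid motions that carry $\kappa$ and its star
into the star of some face type $v$ and carry $x$ into $v$, giving each the
multiplicity $z(v)$. When $x$ crosses an arc, the faces lost and the faces
gained have the same total multiplicity, because $\partial z=0$. So the count
is independent of $x$. Divide it by $|\kappa|$ and call the result the
{\em weight} $z(\kappa)$.

Thus a vertex has the coefficient of its face as its weight, and a symmetric
edge has that of its bigon. The weight of any other edge, or of a tile, is
found by counting the occurrences of one of its ends, or one of its corners,
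in the vertex stars.

Let $\nu(\kappa,\kappa')$ be the number of cells of type $\kappa'$ that one
substitution creates in the relative interior of $\kappa$. On arbitrary
systems of weights, define
\[
(\Sigma z)(\kappa')=\sum_\kappa\nu(\kappa,\kappa')\,z(\kappa).
\]

\begin{lemma}\label{count}
On both $H_3(K)$ and $H_2(K^0)$, the weights of $s_*z$ are obtained by
applying $\Sigma^N$ to the weights of $z$.
\end{lemma}

\begin{proof}
The count defining a weight is a sum of local degrees at generic points. The
map $s$ dilates each face and preserves orientation. So the weight of
$\kappa'$ in $s_*z$ is the number of cells of type $\kappa'$ in the
$N$-times substituted faces, counted with the multiplicities $z(v)$. (Such a
cell is located by its $|\kappa'|$ copies of the generic point, each counting
$1/|\kappa'|$.) Each of these cells arises in the relative interior of a
unique original cell $\kappa$. By the definition of weights, each possible
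position in $\kappa$ is counted $z(\kappa)$ times. The number of such
positions is the corresponding entry of $\Sigma^N$.
\end{proof}

\section{Example: The pinwheel}

A pinwheel tile is a triangle with sides $1,2,\sqrt5$. We give it four
vertices: the small angle $S$, the midpoint $M$ of the long leg, the right
angle $R$ and the big angle $B$. Its edges are the unit edges $a=SM$, $b=MR$,
$c=RB$ and the hypotenuse $h=SB$. Its {\em sign} is $+$ if $S,R,B$ run
counterclockwise, and $-$ otherwise. Figure~\ref{fig} shows the substitution
of a $-$ tile, and a $+$ tile is substituted by the mirror image.

The space $\Om$, called $\Om^{rot}$ in \cite{BDHS}, consists of the tilings
all of whose finite patches occur, up to rigid motion, in repeatedly
substituted tiles. We take $N$ to be a multiple of 4.

\begin{figure}[ht]
\centering
\setlength{\unitlength}{1.25cm}
\begin{picture}(5.8,2.8)(-0.4,-0.35)
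\put(0,0){\line(1,0){5}}
\put(0,0){\line(2,1){4}}
\put(4,2){\line(1,-2){1}}
\put(4,0){\line(0,1){2}}
\put(2,0){\line(0,1){1}}
\put(2,1){\line(1,0){2}}
\put(2,1){\line(2,-1){2}}
\put(1,0){\circle*{0.08}}
\put(3,0){\circle*{0.08}}
\put(3,1){\circle*{0.08}}
\put(4,1){\circle*{0.08}}
\put(1.4,0.2){$1^+$}
\put(2.3,0.2){$2^-$}
\put(3.45,0.55){$3^-$}
\put(3.45,1.2){$4^+$}
\put(4.2,0.4){$5^+$}
\put(-0.35,-0.1){$S$}
\put(1.65,1.1){$M$}
\put(3.9,2.1){$R$}
\put(5.08,-0.1){$B$}
\end{picture}

\medskip
$\begin{array}{c|ccccc}
 &1^+&2^-&3^-&4^+&5^+\\ \hline
S&(0,0)&(4,0)&(2,1)&(2,1)&(4,2)\\
R&(2,0)&(2,0)&(4,1)&(4,1)&(4,0)\\
B&(2,1)&(2,1)&(4,0)&(4,2)&(5,0)
\end{array}$
\caption{The five tiles in a substituted $-$ tile, and their vertices.}
\label{fig}
\end{figure}

Substitution turns a unit edge into a hypotenuse, and a hypotenuse into five
unit edges. By induction the tiles meet edge to edge. Two tiles sharing a
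hypotenuse form a {\em kite} if their signs differ, and a {\em domino} if
their signs agree.

\subsection{The vertex stars}

We write a vertex star as the counterclockwise cyclic word of its corners. In
going counterclockwise around a vertex, we enter and leave the corners of a
$+$ tile through the edges
\begin{equation}\label{corners}
S^+:a\to h,\qquad M^+:b\to a,\qquad R^+:c\to b,\qquad B^+:h\to c.
\end{equation}
For a $-$ tile the arrows are reversed. Reflection, denoted by a bar, reverses
a word and changes its signs. A star with only $S$ and $B$ corners is
{\em acute}.

Write $[xy]$ for the arc from edge $x$ of a $+$ tile to edge $y$ of a $-$
tile. Between two tiles of the same sign $\pm$, write $F^\pm$ for the arc from
$a$ to $c$, $D^\pm$ for the arc from $h$ to $h$, and $E^\pm$ for the arc from
$b$ to $b$. The last two cross symmetric edges. We orient them
counterclockwise about the nearer endpoint of the edge, and call the
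corresponding bigons $P^\pm$ and $Q^\pm$. Finally, put
\[
X=[cc]-[aa],\quad Y=[hh]-[aa],\quad F=F^--F^+,\quad D=D^++D^-.
\]

\begin{lemma}\label{stars}
The pinwheel substitution is recognizable, and its face types are the 21
listed in Table~\ref{tab}. Non-acute stars arise only inside tiles and
hypotenuses. Substitution permutes the eight acute stars by an involution.
\end{lemma}

\begin{table}[ht]
\[
\begin{array}{l|l|c|l}
v&\text{star}&|v|&\partial v\\ \hline
V_1&M^+M^-&1&[aa]-[bb]\\
V_2&R^-M^+R^+&1&[bb]-[bc]+F^+\\
\bar V_2&R^-M^-R^+&1&[bb]-[cb]-F^-\\
V_3&(R^+R^-)^2&2&2[bb]-2[cc]\\
V_4&R^+B^-S^-S^+B^+R^-&1&[bc]+[cb]-[aa]-[cc]+D\\
V_5&R^+B^-S^-M^+&1&[bc]-[ba]+F^++D^-\\
\bar V_5&M^-S^+B^+R^-&1&[cb]-[ab]-F^-+D^+\\
V_6&R^-R^+M^-&1&[ba]-[cc]+E^-\\
\bar V_6&M^+R^-R^+&1&[ab]-[cc]+E^+\\ \hline
\text{two acute}&B^4S^4&1&X+F\ \text{ and }\ 2X+D\\
\text{two acute}&(B^2S^2)^2&2&2F\ \text{ and }\ 2X+2D\\
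\text{two acute}&B^2SB^2S^3&1&X+F+D\\
\text{two acute}&B^3S^2BS^2&1&X+F+D\\ \hline
P^\pm&&2&-2D^\pm\\
Q^\pm&&2&-2E^\pm
\end{array}
\]
\caption{The faces and their boundaries.}
\label{tab}
\end{table}

\begin{proof}
A vertex of a substituted patch arises inside a tile, inside a hypotenuse, or
at an old vertex. Inside the tile of Figure~\ref{fig} we find $V_1$ at $(3,1)$
and $V_2$ at $(4,1)$. Along its hypotenuse we find, in order, the half-stars
\[
M^+,\qquad R^-R^+,\qquad M^-,\qquad R^+B^-S^-.
\]
A kite joins each of these to its reflection, giving $V_1,V_3,V_1,V_4$. A
domino joins the first to the fourth and the second to the third, giving $V_5$
and $V_6$. Tiles of the other sign give the reflected stars.

At an old vertex, ignoring the signs of the new tiles, we have
\[
S\to S,\qquad B\to B,\qquad R^-\to BS,\qquad M^-\to BBSS,
\]
with the reversed words for $R^+$ and $M^+$. Hence
\[
V_1\to B^4S^4,\qquad V_3,V_4\to(B^2S^2)^2,
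\]
\[
V_2,V_5\to B^2SB^2S^3,\qquad V_6\to B^3S^2BS^2.
\]
Each of these cyclic words equals its reversal. Around an acute star, unit
edges alternate with hypotenuses. So the star is determined by its unsigned
word and a choice of which four alternate gaps are hypotenuses. Substitution
keeps the word and switches the choice. This gives eight acute stars and
closes the list. All the listed stars occur, since kites and dominoes of both
signs do.

The edge types and the boundaries are read from \eqref{corners}. For an acute
star, each set of four alternate gaps splits into two pairs, of the form
$\{BB,SS\}$ or $\{BS,SB\}$. A pair $\{BB,SS\}$ contributes $X$ if it consists
of unit edges, and $0$ if it consists of hypotenuses. A pair $\{BS,SB\}$
contributes $F$ in the first case and $D$ in the second.

The stars $V_2$ and $\bar V_2$ arise only inside tiles, one in each, and each
determines the position of that tile. So $\sigma$ is injective. Its image is
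closed and contains tilings agreeing with any given one on arbitrarily large
balls, so it is also onto.
\end{proof}

\subsection{Homology of the approximant}

\begin{lemma}\label{algebra}
We have $J=\Z\oplus\Z_4\oplus\Z_2\oplus\Z_2$, with respective generators
$Y,F^+,X,D^+$, and $J^0\cong\Z\oplus\Z_2$. In any cycle, $P^+$ and $P^-$ have
the same coefficient $d$, and $Q^+$ and $Q^-$ have the same coefficient $e$.
If $n_3,n_4$ are the coefficients of $V_3,V_4$, then $(n_4,n_3,d,e)$ maps $Z$
onto $\Z^4$ and $Z^0$ onto $\Z\oplus(\frac12\Z)^3$. The cycles supported on
acute stars form a group of rank 5.
\end{lemma}

\begin{proof}
The seven faces $V_1,V_2,\bar V_2,V_5,\bar V_5,V_6,\bar V_6$ eliminate seven
arcs in turn:
\begin{gather*}
[bb]=[aa],\qquad [bc]=[aa]+F^+,\qquad [cb]=[aa]-F^-,\\
[ba]=[aa]+2F^++D^-,\qquad [ab]=[aa]-2F^-+D^+,\\
E^\pm=X\pm2F^\mp-D^\pm.
\end{gather*}
What remains of $H_1(\Gamma)$ is free on $X,Y,F^\pm,D^\pm$. The acute faces
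contribute the lattice $\Lambda=\langle X+F,\,2X,\,D\rangle$ to $\partial C$,
and $\Lambda^0=\langle X,F,D\rangle$ to $\partial C^0$. Both have rank 3, so
the acute cycles have rank $8-3=5$. The other six faces now have boundaries
\begin{gather*}
\partial V_3=-2X,\qquad \partial V_4=D-X-F,\\
\partial P^\pm=-2D^\pm,\qquad \partial Q^\pm=-2X\mp4F^\mp+2D^\pm.
\end{gather*}
So the relations in $J$ are $\Lambda$, $2D^\pm$ and $4F^\pm$, while those in
$J^0$ are $\Lambda^0$, $D^\pm$ and $2F^\pm$. This gives both groups.

A chain on these six faces extends to a cycle exactly when its boundary lies
in $\Lambda$, or in $\Lambda^0$ in the case of $Z^0$. Comparing the
coefficients of $F^\pm$, and then those of $D^\pm$, gives the two equalities.
Conversely, the boundaries of $V_4$, $V_3$, $P^++P^-$ and $Q^++Q^-$ lie in
$\Lambda$, and the halves of the last three lie in $\Lambda^0$.
\end{proof}

\begin{lemma}\label{H1}
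$H_1(K)\cong\Z^2\oplus\Z_2^2$, and $s_*$ is an automorphism of it.
\end{lemma}

\begin{proof}
Let $\theta=\arctan\frac12$. Since $\cos2\theta=3/5$, this is not a rational
multiple of $\pi$. The loops $F^+$ and $D^+$ turn a tile through $\pm\pi/2$
and $\pi$. The loop $X$ reflects a tile in two perpendicular lines, and $Y$
reflects it in two lines at angle $\theta$. These turn it through $\pi$ and
$\pm2\theta$. By Theorem~\ref{hom}(3),
\[
\operatorname{im}\alpha=\tfrac\pi2\Z+2\theta\Z\cong\Z^2,\qquad
\ker\alpha\cong\langle X+2F^+,\ D^++2F^+\rangle\cong\Z_2^2.
\]
We know that $s_*$ induces the identity on $\operatorname{im}\alpha$.

A half-turn about the center of a face $v$ with $|v|=2$ is a loop in $K$, with
$\alpha=\pi$ and with image $\partial v/2$ in $J$. For $P^-$, for $Q^-$ and
for the acute star with boundary $2F$, these images are $D^+$, $X+2F^++D^+$
and $X$. So the differences of these three loops generate $\ker\alpha$.
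Substitution takes the center of $P^\pm$ to that of $Q^\pm$, and the center of
$Q^\pm$ to that of $P^\mp$. It acts on acute stars by an involution. Since 4
divides $N$, the map $s$ fixes all three loops. Thus $s_*$ is also the
identity on $\ker\alpha$.
\end{proof}

\subsection{Direct limits}

\begin{lemma}\label{dirlim}
The direct limits of $Z^*$ and of $(Z^0)^*$ under $s^*$ are both isomorphic to
$A\oplus\Z[1/3]\oplus\Z^5$, with $A$ as in \eqref{A}.
\end{lemma}

\begin{proof}
Put $m=1$ in the case of $Z$, and $m=2$ in the case of $Z^0$. In a cycle $z$,
the vanishing of the coefficients of $E^-$, $[ba]$ and $[bc]$ in $\partial z$
gives
\[
z(V_6)=z(V_5)=2e,\qquad z(V_2)=n_4+2e,
\]
and likewise for the reflected stars. Counting $R$ corners shows that the
tiles of either sign have the same weight $t$. The unit edges between two $+$
tiles have total weight $q=z(V_2)+z(V_5)+e$, and so do those between two $-$
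tiles. Explicitly,
\[
t=2n_3+3n_4+10e,\qquad q=n_4+5e.
\]
By Lemma~\ref{algebra}, the map $\rho=(t,md,mq)$ takes the group of cycles
onto $\Z^3$.

A substituted tile contains five tiles, one domino (tiles 2 and 3), and one
unit edge between tiles of equal sign (tiles 4 and 5). A unit edge becomes the
hypotenuse of a domino exactly when its tiles have equal sign. The hypotenuse
of a domino yields three unit edges between tiles of equal sign, and that of a
kite yields none. These rules are symmetric in the two signs, so $\Sigma$ acts
by
\begin{equation}\label{rec}
t\mapsto5t,\qquad d\mapsto t+q,\qquad q\mapsto t+3d.
\end{equation}

Suppose that $\rho(z)=0$. Count the edges of the $+$ tiles. We find that the
hypotenuse of a kite has weight $t-2d=0$, and that the unit edges between
tiles of opposite sign have total weight $3t-2q=0$. So $z$ gives weight zero
to all tiles and hypotenuses, and $\Sigma z$ gives weight zero to everything
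except acute stars. Further substitutions only permute those. By
Lemma~\ref{count}, $s_*$ therefore maps $\ker\rho$ into the acute cycles. The
acute cycles lie in $\ker\rho$, and they are fixed by $s_*$ since $N$ is even.
Hence $\dir(\ker\rho)^*\cong\Z^5$. This group is free, so the limit we want is
its direct sum with the limit of the lattice of functionals
$\langle t,md,mq\rangle$.

That lattice has the basis $t,md,mw$, where $w=t-5d+q$. Applying \eqref{rec}
twice gives
\[
t\mapsto25t,\qquad d\mapsto6t+3d,\qquad w\mapsto3w.
\]
The last basis element contributes a summand $\Z[1/3]$. Put $u=m(11d-3t)$, so
that $u\mapsto3u$. Then
\[
\langle t,md\rangle=\{(xt+yu)/11:\ x,y\in\Z,\ x\equiv3my\bmod11\},
\]
and the map is $(x,y)\mapsto(25x,3y)$. Since $25\equiv3\bmod 11$, the limit is
the subgroup of $\Z[1/5]\oplus\Z[1/3]$ defined by the same congruence. If
$m=1$, we obtain $A$ by replacing $y$ with $3y$. If $m=2$, the congruence
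reads $x\equiv-5y$, and we obtain $A$ by replacing $x$ with $-x/5$.
\end{proof}

\begin{theorem}\label{main}
For the pinwheel tiling, $\check H^0(\Om)=\check H^0(\Om^0)=\Z$, and
\begin{align*}
\check H^1(\Om)&\cong\Z^2,\qquad\qquad \check H^1(\Om^0)\cong\Z,\\
\check H^2(\Om)&\cong A\oplus\Z[1/3]\oplus\Z^6\oplus\Z_2^2,\\
\check H^3(\Om)\cong\check H^2(\Om^0)
 &\cong A\oplus\Z[1/3]\oplus\Z^5\oplus\Z_2.
\end{align*}
All higher groups vanish.
\end{theorem}

\begin{proof}
By Theorem~\ref{approx}, these groups are the direct limits of $H^*(K)$ and
$H^*(K^0)$ under $s^*$. The spaces $K$ and $K^0$ are connected, of dimensions
3 and 2.

By Lemma~\ref{H1}, $s_*$ is an automorphism of $H_1(K)$. So it is onto, and
hence bijective, on the finitely generated quotient $J^0\cong\Z\oplus\Z_2$.
This holds whether $J^0$ is viewed as $H_1(K^0)$ or as a subgroup of $H_2(K)$.
The groups in degree one follow.

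The universal coefficient theorem and Theorem~\ref{hom} give exact sequences
\begin{gather*}
0\to\Z_2^2\to H^2(K)\to H_2(K)^*\to0,\\
0\to Z^*\to H_2(K)^*\to\Z\to0,\\
0\to\Z_2\to H^3(K)\to(Z^0)^*\to0,
\end{gather*}
and the last also holds with $H^2(K^0)$ in place of $H^3(K)$. The map $s^*$
respects these sequences and is bijective on the terms $\Z_2^2$, $\Z$ and
$\Z_2$. Pass to direct limits. The second sequence then splits because $\Z$ is
free. The others split because their left-hand terms are the torsion subgroups
and are finite. Lemma~\ref{dirlim} completes the proof.
\end{proof}

\subsection{Comparison with earlier calculations}

Theorem~\ref{main} departs from \cite[\S7]{BDHS} in the solution of two
extension problems.

The first is $0\to\Z[1/5]\to A\to\Z[1/3]\to0$. The terms coming from tiles and
from edges are added as a direct sum in \cite{BDHS}, but the groups of
Theorem~\ref{main} have no summand $\Z[1/5]$. To see this, work modulo
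torsion. Such a summand would be the subgroup of elements divisible by all
powers of 5, which is $\Z[1/5]\cdot(11,0)\subset A$. The projection onto it
would kill $(0,11)$, which is divisible by all powers of 3. It would therefore
send $11\cdot(1,1)$ to a generator of $\Z[1/5]$, which is impossible.

The split formula is also obtained in \cite{FWW}. We have not repeated that
machine computation, but the obstruction can be checked on a single cycle. Let
$W$ and $W'$ be the acute faces with boundaries $X+F$ and $2F$. Then
$2V_1+V_3+2W-W'$ is a cycle with $t=2$, and substitution multiplies this value
by 5. So the tile-counting class $t$ is not divisible by 11 in the limit. Yet
$3t\equiv-(11d-3t)$ modulo 11, and $11d-3t$ is divisible by all powers of 3.
The same prime appears in the relative frequencies $5/11$ and $6/11$ of kites
and dominoes \cite{BFG}, and in the gap-labeling group $\frac1{264}\Z[1/5]$
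\cite{Mo}.

The second difference is the torsion. The group $\Z_2^5$ was deduced from
\cite[Theorem 12]{BDHS}, according to which the six half-turn loops would give
five independent torsion classes. Walton's Penrose calculation \cite{W2}
already shows that this cannot be relied on in general. For the pinwheel,
subtracting the boundary $X+F$ from the boundary $X+F+D$ shows that the
half-turns about the two dominoes are homologous. In fact the relations of
Lemma~\ref{algebra} sort the six loops into only three homology classes. Their
differences generate the group $\Z_2^2$ of Lemma~\ref{H1}.

\end{document}
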